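\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1:}}

\title{Exact Edge Connectivity with $o(m)$ Messages\\ via Boundary Discovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a dense network can compute its exact edge connectivity while most of its links stay silent. Random contractions leave only $\tO(n)$ edges that matter for the minimum cut. We give a way to locate these edges without communicating over all the others. We work in the $\mathsf{CONGEST}$ model, with each node initially knowing the identifiers of its neighbors ($\mathsf{KT}_1$), and obtain the following algorithms, all correct with high probability.
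\begin{itemize}
\item An \emph{exact} algorithm for simple graphs with $\tO(D+\sqrt n)$ rounds and $\tO(\min\{m,n^{3/2}\})$ messages, where $D$ is the diameter. It keeps the round complexity of Dory et al.\ [STOC'21] and has the message complexity that Ghaffari and Kuhn [DISC'18] and Gmyr and Pandurangan [DISC'18] achieve for minimum spanning trees.
\item An \emph{exact} algorithm for simple graphs with $\tO(n)$ rounds and $\tO(n\sqrt\lambda)\le\tO(\sqrt{mn})$ messages, where $\lambda$ is the edge connectivity.
\item A $(1+\eps)$-approximation for \emph{weighted} graphs with $\tO(D+\sqrt n)$ rounds and $\tO(n^{3/2})$ messages, for every $\eps\ge n^{-1/4}$.
\end{itemize}
To our knowledge, no earlier exact algorithm uses $o(n^2)$ messages on all simple graphs.
\end{abstract}

\section{Introduction and Related Work}

The edge connectivity of a network is the smallest number of links whose failure disconnects it. A distributed algorithm for this problem has two costs, rounds and messages. A long line of work has reduced the number of rounds, but the resulting algorithms communicate over every edge. For minimum spanning trees, it has been known since 2015 that this can be avoided. We show that it can also be avoided for exact edge connectivity. Section~\ref{s:related} reviews earlier work, Section~\ref{s:results} states the results, and Section~\ref{s:nutshell} sketches the method.

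\subsection{Related Work}\label{s:related}

Three lines of work lead to this paper.

(I) Kawarabayashi and Thorup~\cite{KT19} showed that a simple graph can be contracted to a much sparser multigraph without destroying a non-trivial minimum cut. Ghaffari, Nowicki and Thorup~\cite{GNT20} obtained such a contraction, with $O(n)$ edges, by letting each node pick two random incident edges and then sparsifying. Apers et al.~\cite{AEG22} introduced a variant in which nodes are contracted into randomly chosen star centers.

(II) Daga et al.~\cite{DHNS19} gave the first exact distributed algorithm with a sublinear number of rounds. The $2$-out contraction improved this to $\tO(n^{0.8}D^{0.2}+n^{0.9})$ rounds~\cite{GNT20}. Dory et al.~\cite{DEMN21} reached $\tO(D+\sqrt n)$ rounds, even with weights. Ghaffari and Zuzic~\cite{GZ22} reduced the problem to polylogarithmically many aggregation steps.

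(III) If nodes do not know their neighbors' identifiers, even broadcast needs $\Omega(m)$ messages~\cite{AGPV90}. King, Kutten and Thorup~\cite{KKT15} showed that with this knowledge a minimum spanning tree (MST) can be built with $\tO(n)$ messages in $\tO(n)$ rounds. Ghaffari and Kuhn~\cite{GK18} and Gmyr and Pandurangan~\cite{GP18} built an MST in $\tO(D+\sqrt n)$ rounds with $\tO(\min\{m,n^{3/2}\})$ messages. The latter paper also gives an $O(\log n)$-approximation of the minimum cut within these bounds.

\subsection{Our Results}\label{s:results}

Table~\ref{t:results} compares the old and new bounds. The phrase \emph{with high probability} (whp) means with probability $1-O(n^{-\gamma})$ for any desired constant $\gamma$. It covers both correctness and the stated costs.

\subsubsection{Improvements for Fast Algorithms}

\paragraph{Setting} The network is a connected simple graph with $n$ nodes, $m$ edges and diameter $D$. In each synchronous round, a node may send one word of $O(\log n)$ bits over each incident edge. Local computation is unrestricted. Initially a node knows $n$, its own identifier and those of its neighbors. To \emph{find} a cut means that every node learns the size of the cut, its own side, and which of its edges cross.

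\paragraph{State of the Art} The algorithm of~\cite{GZ22}, implemented with the aggregation routine of~\cite{HHW18}, takes $\tO(D+\sqrt n)$ rounds and $\tO(m)$ messages.

\paragraph{Our Contribution} We keep this round complexity and reduce the worst-case number of messages from $\tO(n^2)$ to $\tO(n^{3/2})$.

\begin{theorem}\label{t:fast}
A minimum cut of a simple graph can be found in $\tO(D+\sqrt n)$ rounds with $\tO(\min\{m,n^{3/2}\})$ messages, whp.
\end{theorem}

One part of the proof works with weights and gives the following.

\begin{corollary}\label{c:weighted}
Let the edge weights be polynomially bounded positive integers, and let $n^{-1/4}\le\eps\le 1$. In $\tO(D+\sqrt n)$ rounds and with $\tO(n^{3/2})$ messages, every node can learn its side of a $(1+\eps)$-approximate minimum cut, whp.
\end{corollary}

\subsubsection{Improvements for Slower Algorithms}

\paragraph{State of the Art} One can use~\cite{KKT15} to remove $\lambda+1$ spanning forests one after another, and then solve the problem on their union~\cite{NI92}. This takes $\tO(n\lambda)$ messages. It saves nothing when $\lambda$ is close to the average degree.

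\paragraph{Our Contribution} We replace $\lambda$ by $\sqrt\lambda$. Since $\lambda\le 2m/n$, the new bound is $o(m)$ as soon as the average degree exceeds a fixed power of $\log n$.

\begin{theorem}\label{t:slow}
A minimum cut of a simple graph with edge connectivity $\lambda$ can be found in $\tO(n)$ rounds with $\tO(n\sqrt\lambda)$ messages, whp.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & answer & rounds & messages\\
\midrule
\cite{GNT20} & exact & $\tO(n^{0.8}D^{0.2}+n^{0.9})$ & $\Omega(m)$\\
\cite{GZ22} with \cite{HHW18} & exact & $\tO(D+\sqrt n)$ & $\tO(m)$\\
\cite{NI92} with \cite{KKT15} & exact & $\tO(n\lambda)$ & $\tO(n\lambda)$\\
\cite{GP18} & $O(\log n)$-approx. & $\tO(D+\sqrt n)$ & $\tO(\min\{m,n^{3/2}\})$\\
\midrule
Theorem~\ref{t:fast} & exact & $\tO(D+\sqrt n)$ & $\tO(\min\{m,n^{3/2}\})$\\
Theorem~\ref{t:slow} & exact & $\tO(n)$ & $\tO(n\sqrt\lambda)$\\
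\bottomrule
\end{tabular}
\caption{Distributed edge connectivity of simple graphs.}\label{t:results}
\end{table}

\paragraph{What Is Not Proved} These results improve the message complexity only. We prove no lower bound, so we do not know whether $n^{3/2}$ or $n\sqrt\lambda$ is optimal. For minimum cuts with many more than $\sqrt n$ edges, our exact algorithms need the graph to be unweighted.

\subsection{Our Method, In a Nutshell}\label{s:nutshell}

After a random contraction, every node knows the label of its component, and only $\tO(n)$ edges join different components. We call these edges the \emph{boundary}. A typical node may have $n/2$ neighbors and a single boundary edge, and it cannot tell which edge that is. Exchanging labels costs $m$ messages. The usual linear sketches recover $t$ boundary edges, but every node must send $t$ words, which is no better when $t$ is close to $n$.

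(A) Our main tool is a \emph{grid sketch}, in which every node sends only about $\sqrt t$ words. We hash the edges into a $\sqrt t\times\sqrt t$ grid, using one endpoint for the row and the other for the column. A node then contributes to just one row and one column. When the contributions are added, the edges inside components cancel and most cells hold at most one boundary edge. This fails at nodes with more than $\sqrt t$ boundary edges, but there are few of them, and we treat them separately.

(B) To add up the grid quickly, we build about $\sqrt n$ random forests that hardly overlap. Each has a core of $\tO(\sqrt n)$ nodes, with all other nodes attached as leaves. If $\lambda\gg\sqrt n$, these forests are spanning trees, and each can carry one row and one column of the grid.

(C) If $\lambda$ is smaller, the same forests solve the problem in another way: together they contain every edge of a minimum cut, except for edges at nodes of low degree.

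\paragraph{Related Work on the Ingredients} Cancelling internal edges in a sum of sketches is due to Ahn, Guha and McGregor~\cite{AGM12}, and was used to save messages in~\cite{KKT15}. Decoding cells that hold a single item is familiar from invertible Bloom tables~\cite{GM11}. Spanning forests of random subgraphs have served as connectivity certificates~\cite{DHNS19,Par19} and as parallel channels~\cite{CCDGL24}. What we add is the row and column layout, and a construction of all the forests with $\tO(n)$ messages each.

\paragraph{Roadmap} Section~\ref{s:process} presents the boundary discovery process. Section~\ref{s:outline} gives the outline shared by the algorithms. Sections~\ref{s:fast} and~\ref{s:slow} prove the two main theorems.

\section{Our Boundary Discovery Process}\label{s:process}

\paragraph{Basic Definitions and Notations} We write $G=(V,E)$ for the network, $\delta$ for its minimum degree, and $s=\lceil\sqrt n\rceil$. We identify a node with its identifier in $\{1,\dots,U\}$, where $U=\mathrm{poly}(n)$. A cut is \emph{non-trivial} if both sides have at least two nodes. An edge set is \emph{known} if both endpoints of every edge know whether that edge belongs to it. An algorithm is \emph{cheap} if it takes $\tO(D+\sqrt n)$ rounds and $\tO(n^{3/2})$ messages. The letter $c$ denotes a sufficiently large constant, and $n$ is assumed large. Sampling probabilities above $1$ are read as $1$.

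\paragraph{Known Tools} We use the following results, whose guarantees hold whp.

\begin{fact}[\cite{GP18,GK18,KKT15}]\label{f:tree}
{\rm(a)} In $\tO(D+\sqrt n)$ rounds and with $\tO(\min\{m,n^{3/2}\})$ messages, one can build a rooted spanning tree of depth $\tO(D+\sqrt n)$. Within the same bounds one can build an MST, and hence a spanning forest of any known edge set.
{\rm(b)} A rooted spanning tree can be built in $\tO(n)$ rounds with $\tO(n)$ messages.
\end{fact}

\begin{fact}[\cite{GZ22,HHW18}]\label{f:solve}
Let $H$ be a known connected spanning subgraph with $m_H$ edges and diameter $D_H$. Each of the following takes $\tO(D_H+\sqrt n)$ rounds and $\tO(m_H)$ messages:
{\rm(a)} labeling every node with the least identifier in its component of a known subgraph of $H$;
{\rm(b)} finding a minimum cut of a known connected spanning subgraph of $H$ with polynomially bounded positive integer weights.
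\end{fact}

Indeed, (a) takes one round and (b) takes polylogarithmically many rounds in the Minor-Aggregation model~\cite{GZ22}. Such a round amounts to $\tO(1)$ part-wise aggregations and $\tO(1)$ messages per edge, and~\cite{HHW18} performs a part-wise aggregation within the stated bounds.

\begin{fact}[Linear sketches \cite{AGM12,JST11,KNW10}]\label{f:sketch}
Let $E'$ be a known edge set. Using shared randomness, each node can compute the following sketches of its edges in $E'$. For any fixed $C\subseteq V$:
{\rm(a)} the sum over $C$ of sketches of $\tO(1)$ words yields an edge of $E'$ leaving $C$, if there is one, and the number of such edges up to a factor $2$;
{\rm(b)} the sum over $C$ of sketches of $\tO(r)$ words yields all edges of $E'$ leaving $C$, if there are at most $r$.
In both cases it also tells which endpoint of a reported edge is in $C$.
\end{fact}

\begin{fact}[\cite{Kar99}]\label{f:karger}
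Keep each edge of an $n$-node multigraph of edge connectivity $\lambda$ independently with probability $p$. If $0<\eps\le1/2$ and $p\lambda\ge c\eps^{-2}\ln n$, then the size of every cut is within a factor $1\pm\eps$ of its expectation.
\end{fact}

\paragraph{The Backbone and Shared Randomness} Each algorithm begins by building a rooted spanning tree $B$ with Fact~\ref{f:tree}. We use $B$ to compute global quantities such as $m$, $\delta$ and an upper bound on $D$. The last of these lets us allot a fixed number of rounds to every step.

From then on we assume unlimited shared randomness. By Newman's argument~\cite{New91}, this costs one broadcast. Suppose that on every input, including $B$, a random string leads to a wrong output or an excessive cost with probability at most $n^{-\gamma}$. There are only $2^{\mathrm{poly}(n)}$ inputs. By Hoeffding's inequality and a union bound, some list of $\mathrm{poly}(n)$ strings fails on every input for at most a $2n^{-\gamma}$ fraction of its entries. All nodes compute the first such list, and the root broadcasts a random index.

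Thus a uniformly sampled edge set is known without communication, and a node can evaluate random functions on the identifiers of its neighbors.

\subsection{Discovery Outline}

The process has two parts, one for small cuts and one for highly connected graphs.

\begin{theorem}\label{t:small}
Let $E'\subseteq E$ be known, and let $k$ be an integer with $s\le k\le\tO(\sqrt n)$. A cheap algorithm computes, whp, a known set $F\subseteq E'$ of $\tO(n^{3/2})$ edges that contains every cut of $(V,E')$ with at most $k$ edges.
\end{theorem}

Given labels $\varphi:V\to\{0,\dots,U\}$, call an edge $uv$ a \emph{boundary edge} if $\varphi(u)\ne\varphi(v)$.

\begin{theorem}\label{t:boundary}
Suppose that $\lambda\ge 4cs\ln n$, that each node knows its own label, and that all nodes know a bound $M=\tO(n)$ on the number of boundary edges. Then a cheap algorithm makes the set of boundary edges known, whp.
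\end{theorem}

\subsection{Building many shallow forests}

A \emph{constellation} is a tree made of node-disjoint stars joined by further edges, called \emph{links}. Every star has a designated center, and may consist of the center alone. The \emph{core} consists of the centers and the endpoints of links. Every node outside the core is a leaf adjacent to its center. So a constellation with $N$ stars has a connected core of at most $3N$ nodes, and its diameter is $O(N)$.

\begin{lemma}\label{l:link}
Suppose we are given node-disjoint constellations with at most $N$ stars in total, and a known set $E'$ of edges among their nodes. In $\tO(N)$ rounds and with $\tO(n)$ messages, we can add links from $E'$ until no edge of $E'$ joins two different constellations, whp. Only edges of the constellations and of $E'$ carry messages.
\end{lemma}

\begin{proof}
We run Bor\r{u}vka's algorithm as in~\cite{KKT15}. In each phase, every constellation adds up fresh sketches from Fact~\ref{f:sketch}(a) along its tree. Its root obtains an outgoing edge of $E'$, if one exists, flips a coin, and broadcasts both. A constellation with tails adds its edge as a link if that edge leads to a constellation with heads, and then adopts the root of the latter. This creates no cycle.

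The expected number of constellations with an outgoing edge falls by a factor $3/4$ in each phase, so $O(\log n)$ phases suffice whp. A phase takes $\tO(N)$ rounds and $\tO(n)$ messages.
\end{proof}

Fix $E'$ and $k$ as in Theorem~\ref{t:small}. In the following construction, degrees and neighbors refer to $(V,E')$. A node is \emph{heavy} if its degree is at least $8k$, and \emph{light} otherwise. Light nodes announce this to their neighbors, which takes at most $8kn$ messages. A \emph{trial} makes three random choices.
\begin{enumerate}
\item Every node becomes a center independently with probability $c\ln n/(8k)$.
\item Every heavy node that is not a center picks a uniformly random center among its neighbors, if there is one, and notifies it. The edge between them is a \emph{star edge}.
\item Independently of the above, every edge of $E'$ with two heavy endpoints is \emph{sampled} with probability $1/k$.
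\end{enumerate}
The \emph{trial graph} consists of the heavy nodes, the centers, the star edges and the sampled edges. By symmetry, a heavy node picks any given neighbor with probability at most $1/(8k)$. Hence
\begin{equation}\label{e:star}
\Pr[e\text{ is a star edge}]\le \frac1{4k}\qquad\text{for every } e\in E'.
\end{equation}

\begin{lemma}\label{l:forests}
Consider $K=\tO(\sqrt n)$ independent trials, with trial graphs $Q_1,\dots,Q_K$. Whp, every edge lies in $\tO(1)$ of these graphs. Moreover, a cheap algorithm computes whp a spanning forest $T_j$ of each $Q_j$ that consists of constellations with $\tO(\sqrt n)$ stars in total.
\end{lemma}

\begin{proof}
Whp, in every trial there are $O(n\log n/k)=\tO(\sqrt n)$ centers, and every heavy node has a center among its neighbors. The star edges then partition the nodes of $Q_j$ into stars. Lemma~\ref{l:link}, applied to the sampled edges, builds $T_j$ in $\tO(\sqrt n)$ rounds with $\tO(n)$ messages, all sent inside $Q_j$.

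By~\eqref{e:star}, an edge lies in $Q_j$ with probability at most $2/k$, independently for different $j$. Whp it therefore lies in $O(K/k+\log n)=\tO(1)$ trial graphs. So we can run all trials at once with a polylogarithmic slowdown, tagging each message with its trial.
\end{proof}

\subsection{Catching the edges of small cuts}

\begin{proof}[Proof of Theorem~\ref{t:small}]
Run $K=\lceil ck\ln n\rceil$ trials. Let $F$ consist of the edges of $T_1,\dots,T_K$ and all edges of $E'$ with a light endpoint. Then $|F|\le Kn+8kn=\tO(n^{3/2})$.

Let $e$ be an edge with two heavy endpoints that lies in a cut with at most $k$ edges, and fix one such cut. By~\eqref{e:star}, with probability at least $3/4$ a given trial has no star edge in this cut. Independently, $e$ is the only sampled edge of the cut with probability at least $\frac1k(1-\frac1k)^{k-1}\ge\frac1{3k}$. If both events occur in trial $j$, then $e$ is a bridge of $Q_j$, so it belongs to $T_j$.

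The probability that this happens in no trial is at most $(1-\frac1{4k})^K\le n^{-c/4}$. A union bound over the edges completes the proof.
\end{proof}

\subsection{The grid sketch}\label{s:grid}

Let $E_0$ be an edge set, $\varphi:V\to\{0,\dots,U\}$ a labeling, and $q$ a positive integer. Fix the least prime $P>U^2+U$. We write every edge as $uv$ with $u<v$, and put
\[
z(uv)=(1,\;Uu+v)\in\mathbb F_P^2 .
\]
The second coordinate determines the pair $uv$. Choose independent, uniformly random functions $a,b:\{1,\dots,U\}\to\{1,\dots,q\}$, and place the edge $uv$ in the \emph{cell} $(a(u),b(v))$. Let $E_{ij}$ be the set of edges of $E_0$ in cell $(i,j)$, and define
\[
R_{ij}=\sum_{uv\in E_{ij}}\varphi(u)\,z(uv),\qquad
C_{ij}=\sum_{uv\in E_{ij}}\varphi(v)\,z(uv).
\]
The point of this layout is that the work can be split among the nodes. A node $w$ is responsible for the terms that contain $\varphi(w)$. It can compute them from its own label and its own edges in $E_0$. These terms lie in row $a(w)$ of $R$ and in column $b(w)$ of $C$. Hence the contribution of $w$ takes only $O(q)$ words.

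Suppose that $R_{ij}-C_{ij}=(\alpha,\beta)$ with $\alpha\neq0$, and that $\beta/\alpha=Uu+v$ for a pair $u<v$ with $(a(u),b(v))=(i,j)$. Then we call $uv$ the \emph{candidate} of cell $(i,j)$. There is at most one candidate per cell.

\begin{lemma}\label{l:grid}
Let $X$ be the set of boundary edges in $E_0$. Suppose that $|X|\le q^2/4$ and that every node is incident to at most $q/8$ edges of $X$. Then each edge of $X$ is a candidate with probability at least $1/2$.
\end{lemma}

\begin{proof}
We have
\[
R_{ij}-C_{ij}=\sum_{uv\in E_{ij}}\bigl(\varphi(u)-\varphi(v)\bigr)z(uv),
\]
and the coefficient of $z(uv)$ is nonzero in $\mathbb F_P$ exactly when $uv\in X$. So an edge of $X$ is a candidate whenever no other edge of $X$ lies in its cell.

Fix $uv\in X$, and let $u'v'$ be another edge of $X$. If $u'=u$ or $v'=v$, the two edges share a cell with probability $1/q$. There are at most $q/4$ such edges. Otherwise they share a cell with probability $1/q^2$. The probability of any collision is therefore at most $\frac q4\cdot\frac1q+\frac{q^2}4\cdot\frac1{q^2}=\frac12$.
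\end{proof}

A candidate need not be a boundary edge, or an edge at all. This is harmless, because its endpoints will check it.

\subsection{Discovering the boundary in highly connected graphs}

\begin{proof}[Proof of Theorem~\ref{t:boundary}]
We may assume $M\ge16s^2$. Put $q=\lceil2\sqrt M\rceil$, so that $8s\le q=\tO(\sqrt n)$.

\paragraph{Removing large boundary degrees} Select each edge with probability $c\ln n/s$, and let the endpoints of selected edges exchange labels. Whp this takes $\tO(n^{3/2})$ messages. Call a node \emph{exposed} if one of its selected edges is a boundary edge.

Whp, every node with at least $s$ boundary edges is exposed. Also, whp only $\tO(M/s)=\tO(\sqrt n)$ boundary edges are selected, so only $\tO(\sqrt n)$ nodes are exposed. Each exposed node now exchanges labels with all its neighbors, which takes $\tO(n^{3/2})$ messages in total.

Let $E_0$ be the set of edges with no exposed endpoint. This set is known, and the edges outside it have been classified. The set $X$ of boundary edges in $E_0$ has at most $M\le q^2/4$ edges and maximum degree below $s\le q/8$. So Lemma~\ref{l:grid} applies.

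\paragraph{Building channels} Run $q$ trials with $E'=E$ and $k=s$. All nodes are heavy, since $\delta\ge\lambda\ge8s$. By Fact~\ref{f:karger} with $\eps=1/2$, the sampled edges of each trial form a connected spanning subgraph whp. So Lemma~\ref{l:forests} gives spanning trees $T_1,\dots,T_q$, each of which is a constellation with $\tO(\sqrt n)$ stars. Every edge lies in $\tO(1)$ of them. Root all these trees at the root $\rho$ of $B$.

\paragraph{Adding up the grid} Choose $a$ and $b$ as in Section~\ref{s:grid}. Let $S_i$ be the subtree of $T_i$ induced by its core, by $\rho$, and by the nodes $w$ with $a(w)=i$ or $b(w)=i$. Whp, $S_i$ has $\tO(\sqrt n)$ nodes. Its leaves notify their centers, after which every node knows its neighbors in $S_i$.

All nodes that contribute to row $i$ of $R$ or to column $i$ of $C$ lie in $S_i$. We add up this row and this column along $S_i$ by a pipelined convergecast. Each edge of $S_i$ carries $O(q)$ words, so this takes $\tO(\sqrt n)$ rounds and $\tO(n)$ messages. Running it for all $i$ at once takes $\tO(\sqrt n)$ rounds and $\tO(n^{3/2})$ messages.

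Now $\rho$ knows $R$ and $C$ and computes the candidates. For every $i$, it broadcasts the at most $q$ candidates of row $i$ along $S_i$, at the same cost. A candidate $uv$ in row $i$ has $a(u)=i$, so it reaches $u$. If $v$ is a neighbor of $u$, the two exchange labels. This takes $O(q^2)$ further messages.

We repeat the last step, with fresh $a$ and $b$, $O(\log n)$ times. By Lemma~\ref{l:grid}, whp the endpoints of every edge of $X$ have then exchanged labels. So every node knows all of its boundary edges.
\end{proof}

\section{General Algorithm Outline}\label{s:outline}

Our algorithms repeat the following steps and output the best cut seen. For simple graphs they also compare it with the cut around a node of minimum degree.
\begin{enumerate}
\item Choose a spanning forest $J$ that has a good chance of avoiding a minimum cut.
\item Discover a small set $F$ containing all edges between different trees of $J$.
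\item Find a minimum cut of the contracted graph, communicating only over $B\cup J\cup F$.
\end{enumerate}
Here a spanning forest may have isolated nodes. The next lemma implements the third step.

\begin{lemma}\label{l:finish}
Let $G'=(V,E')$ be a known connected subgraph of $G$ with polynomially bounded positive integer weights. Let $J\subseteq E'$ be a known spanning forest with at least two trees. Let $F\subseteq E'$ be known and contain every edge of $E'$ between different trees of $J$. Then, whp, we can find a lightest cut of $G'$ among those that avoid $J$, using $\tO(\mathrm{depth}(B)+\sqrt n)$ rounds and $\tO(n+|F|)$ messages.
\end{lemma}

\begin{proof}
Give each edge of $J$ a polynomially bounded weight exceeding the total weight of $G'$, and keep the weights on $F\setminus J$. The graph $(V,J\cup F)$ is connected, and its minimum cut avoids $J$. Every cut that avoids $J$ has the same edges and the same weight in this graph as in $G'$. Apply Fact~\ref{f:solve}(b) with $H=B\cup J\cup F$.
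\end{proof}

If $J$ is a single tree, which we can detect over $B$, the third step reports the value $\infty$.

To bound the size of $F$, we use the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}.

\begin{lemma}\label{l:kkt}
In a multigraph with $N$ nodes, keep each edge independently with probability $p$. Whp, at most $c(N+\ln n)/p$ edges join different components of the kept subgraph.
\end{lemma}

\begin{proof}
Reveal the edges one at a time, and call an edge \emph{useful} if it joins two different components when it is revealed. Every edge that joins different components at the end was useful. Each useful edge is kept with probability $p$, and fewer than $N$ useful edges can be kept. By a Chernoff bound, $c(N+\ln n)/p$ useful edges would whp include at least $N$ kept ones.
\end{proof}

\section{Minimum Cut in $\tO(D+\sqrt n)$ Rounds}\label{s:fast}

\subsection{Small cuts}

\begin{lemma}\label{l:smallcut}
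Let $G'=(V,E')$ be a known subgraph of $G$ with polynomially bounded positive integer weights, and let $k$ be as in Theorem~\ref{t:small}. Whp, a cheap algorithm either finds a cut of $G'$ or reports $\infty$. If some minimum cut of $G'$ has at most $k$ edges, it finds a minimum cut.
\end{lemma}

\begin{proof}
Compute a spanning forest of $G'$ by Fact~\ref{f:tree}(a) and label its trees by Fact~\ref{f:solve}(a). If $G'$ is disconnected, the component of the root of $B$ gives a cut of weight $0$. Otherwise, compute $F$ by Theorem~\ref{t:small}, and a spanning forest $J$ of $(V,E'\setminus F)$ by Fact~\ref{f:tree}(a). All edges of $E'$ between different trees of $J$ lie in $F$, and every cut with at most $k$ edges avoids $J$. Apply Lemma~\ref{l:finish}.
\end{proof}

\subsection{Large cuts}

For large cuts we use the $2$-out contraction.

\begin{fact}[{\cite[Theorem 2.4]{GNT20}}]\label{f:2out}
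Let every node of a simple graph pick two incident edges independently and uniformly at random. Whp, the picked edges form $O(n/\delta)$ components. With probability $\Omega(1)$, they avoid any fixed non-trivial minimum cut.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:fast}]
Build $B$ by Fact~\ref{f:tree}(a), and compute $m$ and $\delta$. If $m\le n^{3/2}$, apply Fact~\ref{f:solve}(b) to $G$ itself.

Otherwise apply Lemma~\ref{l:smallcut} to $G$ with $k=\lceil4cs\ln n\rceil$. If the reported value is at most $k$, then $\lambda\le k$, and we have found a minimum cut. If it is larger, then $\lambda>k$, so Theorem~\ref{t:boundary} is available. In this case we repeat the following $O(\log n)$ times.

Every node picks two random incident edges and notifies their other endpoints. In addition, every edge is sampled with probability $1/(2\delta)$. Let $A$ be the known set of picked and sampled edges. Compute a spanning forest $J$ of $(V,A)$ by Fact~\ref{f:tree}(a), and label its trees by Fact~\ref{f:solve}(a) with $H=B\cup J$.

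Contracting the picked edges leaves $O(n/\delta)$ nodes whp, by Fact~\ref{f:2out}. By Lemma~\ref{l:kkt}, the labeling therefore has at most
\[
2\delta c\,\bigl(O(n/\delta)+\ln n\bigr)=O(n\log n)
\]
boundary edges whp. Theorem~\ref{t:boundary} makes the set $F$ of these edges known, and Lemma~\ref{l:finish} finds a smallest cut that avoids $J$. All these steps are cheap.

Suppose that $G$ has a non-trivial minimum cut, and fix one. The picked edges avoid it with probability $\Omega(1)$. Independently, the sampled edges avoid it with probability at least $1-\lambda/(2\delta)\ge1/2$. Hence whp some repetition finds a minimum cut.

If $G$ has no non-trivial minimum cut, then $\lambda=\delta$, and the cut around a node of minimum degree is optimal. That node can notify its neighbors with $\delta$ messages.
\end{proof}

\subsection{Weighted graphs}

\begin{proof}[Proof of Corollary~\ref{c:weighted}]
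Let $\lambda$ now denote the weight of a minimum cut. Put $\eta=\eps/3$, $\theta=c\eta^{-2}\ln n$ and $k=\max\{s,\lceil24\theta\rceil\}$. Then $k=\tO(\sqrt n)$.

View an edge of weight $w$ as $w$ parallel copies. Let $G_p$ keep each copy with probability $p$, using shared randomness, so that $G_p$ is a known weighted subgraph of $G$. Start with a power of two $p\ge1/\mathrm{poly}(n)$ that is small enough to guarantee $p\lambda<\theta$. Apply Lemma~\ref{l:smallcut} to $G_p$, and double $p$ until the reported value is at least $4\theta$ or $p=1$. Output the last cut.

The following statements hold whp. If $p\lambda<\theta$, a fixed minimum cut of $G$ has weight below $4\theta\le k$ in $G_p$, so the reported value is below $4\theta$. If $p\lambda\ge8\theta$, the reported value is at least $4\theta$ by Fact~\ref{f:karger}. So we stop with $p\lambda<16\theta$, and with either $p=1$ or $p\lambda\ge\theta$.

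In both cases the minimum cut of $G_p$ has weight at most $24\theta\le k$, so Lemma~\ref{l:smallcut} finds it. By Fact~\ref{f:karger}, its weight in $G$ is at most $\frac{1+\eta}{1-\eta}\lambda\le(1+\eps)\lambda$.
\end{proof}

\section{Minimum Cut with $\tO(n\sqrt\lambda)$ Messages}\label{s:slow}

To send fewer messages, we give each component of the contraction its own small grid. Components must then be constellations with few stars, so we start from the star contraction of Apers et al.~\cite{AEG22}. We include the short proof of its guarantee.

\subsection{The initial stars}

Make each node a center independently with probability $\pi=\min\{1,c\ln n/\delta\}$. Every other node joins a uniformly random center among its neighbors. This takes at most $n$ messages.

\begin{lemma}[\cite{AEG22}]\label{l:stars}
Whp, the nodes are partitioned into $N=\tO(n/\delta)$ stars. With probability $\Omega(1)$, the star edges avoid any fixed non-trivial minimum cut.
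\end{lemma}

\begin{proof}
The first claim follows from Chernoff bounds. The second is trivial if $\pi=1$, so assume $\pi<1$. Let $d(v)$ be the degree of $v$, and $x(v)$ the number of its edges in the cut. Moving $v$ to the other side gives another cut, so $x(v)\le d(v)/2$. Also $\sum_v x(v)/d(v)\le2\lambda/\delta\le2$.

Let $f(v)$ be the fraction of the centers adjacent to $v$ that lie across the cut, with $f(v)=0$ if there are none. By Chernoff bounds, whp $f(v)\le2/3$ for all $v$. By symmetry $\mathbb E[f(v)]\le x(v)/d(v)$, so $\sum_vf(v)\le4$ with probability at least $1/2$.

Fix a set of centers with both properties. The nodes now choose independently. Since $1-y\ge3^{-3y/2}$ for $0\le y\le2/3$, no star edge crosses the cut with probability at least $\prod_v(1-f(v))\ge3^{-6}$.
\end{proof}

\subsection{Listing the edges that leave a constellation}

Suppose that $V$ is partitioned into constellations made of these stars, and that every node knows the root of its constellation. Let $F$ be a known edge set. An edge is \emph{open} if it joins two different constellations and is not in $F$.

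\begin{lemma}\label{l:list}
Let $1\le t\le\tO(\delta)$. Suppose that some constellations are marked, and that each of them has at most $4t$ open edges. Then, whp, the open edges of all marked constellations can be made known in $\tO(n)$ rounds with $\tO(n\sqrt t)$ messages.
\end{lemma}

\begin{proof}
Put $q=\lceil4\sqrt t\rceil$. We describe the work of one marked constellation, with node set $W$ and $N_W$ stars. All marked constellations work in parallel.

\paragraph{Removing large boundary degrees} Select each edge outside $F$ with probability $8c\ln n/q$. Whp, $O(q\log n)$ open edges of $W$ are selected, and the root recovers them by Fact~\ref{f:sketch}(b). Let $Z$ be the set of their endpoints. Whp, $Z$ contains every node that is incident to more than $q/8$ open edges of $W$. The root broadcasts $Z$ in $W$, indicating which members of $Z$ lie in $W$.

Each $u\in W$ considers its edges outside $F$ that lead to a node $y\in Z$. If $y\notin W$, then $u$ records the edge as open. If $y\in W$, then $u$ sends a message to $y$. Afterwards each $y\in Z\cap W$ records as open its edges outside $F$ over which no message arrived. Now all open edges of $W$ that meet $Z$ have been recorded. This step takes $\tO(q|W|)$ messages.

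\paragraph{Adding up the grid} Let $E_0$ consist of the edges outside $F$ that meet $W$ but not $Z$. Let $\varphi$ be $1$ on $W$ and $0$ elsewhere, so that only nodes of $W$ contribute to the grid. The boundary edges in $E_0$ are the remaining open edges of $W$. There are at most $4t\le q^2/4$ of them, and they have maximum degree at most $q/8$. So Lemma~\ref{l:grid} applies.

Every node of $W$ sends its $O(q)$-word contribution to its center. The centers add up the $q^2$ cells along the core. One center decodes the candidates and broadcasts them along the core. Each center passes a candidate to a member of its star only if that member belongs to the candidate. If the candidate is an edge outside $F$, its endpoints compare their roots to see whether it is open. This takes $O(q|W|+q^2N_W)$ messages, and $O(\log n)$ repetitions find all remaining open edges whp.

Finally, each recorded edge is announced to its other endpoint. Summing over the constellations gives $\tO(qn+q^2N)$ messages. This is $\tO(n\sqrt t)$, because $q^2N=\tO(tn/\delta)=\tO(n)$. The number of rounds is $\tO(q^2+N)=\tO(n)$.
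\end{proof}

\subsection{The algorithm}

\begin{lemma}\label{l:attempt}
Let $1\le k<2\delta$. There is an algorithm with $\tO(n)$ rounds and $\tO(n\sqrt k)$ messages that, whp, either finds a cut of $G$ or reports $\infty$. If $\lambda\le k$ and $G$ has a non-trivial minimum cut, it finds a minimum cut with probability $\Omega(1)$.
\end{lemma}

\begin{proof}
Put
\[
L=\lceil\log_2n\rceil+1,\qquad p=\frac1{2kL},\qquad t=\frac{8c\ln n}{p}=\tO(k).
\]
Start with the stars of Lemma~\ref{l:stars} as constellations, all \emph{active}, and with $F=\emptyset$. We maintain that open edges join only active constellations. Run $L$ phases, each with three steps.
\begin{enumerate}
\item Sample every edge outside $F$ with probability $p$. By Lemma~\ref{l:link}, link the active constellations along the sampled edges.
\item Every active constellation estimates its number of open edges up to a factor $2$, by Fact~\ref{f:sketch}(a). It is marked if the estimate is at most $2t$.
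\item By Lemma~\ref{l:list}, add the open edges of the marked constellations to $F$. These constellations become inactive.
\end{enumerate}

\paragraph{Progress} Suppose that a phase starts with $h\ge1$ active constellations. Apply Lemma~\ref{l:kkt} to the multigraph that they form with the open edges. After the first step, whp at most
\[
c(h+\ln n)/p\le 2ch\ln n/p=ht/4
\]
edges are open. So at most $h/2$ constellations have more than $t$ open edges, and all the others are marked. After $L$ phases no constellation is active, and therefore no edge is open.

\paragraph{Cost} A marked constellation has at most $4t$ open edges, and at most $N$ constellations are ever marked. Hence $|F|\le4tN=\tO(n)$. Let $J$ be the union of the final constellations, and apply Lemma~\ref{l:finish}. The total cost is $\tO(n)$ rounds and $\tO(n\sqrt t)=\tO(n\sqrt k)$ messages.

\paragraph{Preserving a cut} Fix a non-trivial minimum cut, and suppose $\lambda\le k$. The star edges avoid it with probability $\Omega(1)$. Independently, the probability that some phase samples one of its edges is at most $Lkp=1/2$. So with probability $\Omega(1)$ the cut avoids $J$, and then we find a minimum cut.
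\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slow}]
Build $B$ by Fact~\ref{f:tree}(b), and start with the cut around a node of minimum degree. For $k=1,2,4,\dots$, run Lemma~\ref{l:attempt} independently $O(\log n)$ times and keep the smallest cut seen. Stop once this cut has at most $k$ edges.

Whp, every value reported is $\infty$ or the size of a cut, so we do not stop while $k<\lambda$. At the first $k\ge\lambda$ we have $k<2\lambda\le2\delta$. At that point we whp hold a minimum cut, and we stop. The total cost is $\tO(n)$ rounds and $\tO(n\sqrt\lambda)$ messages.
\end{proof}

\end{document}
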